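\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title{Minor-minimal planar graphs of arbitrary branch-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w\ge3$ be an integer. A simple arrangement of $w$ pseudolines lifts from the projective plane to the medial graph of a plane graph with $w(w-1)$ edges. Inkmann and Thomas proved that for even $w$ this graph is minor-minimal of branch-width $w$. We remove the parity condition and prove a converse: in a larger class of plane graphs, described by cyclic words, these are exactly the graphs of branch-width $w$ with the fewest edges. For every $w\ge5$ we construct a second family of minor-minimal planar graphs, with about $3w^2/2$ edges. For large $w$ it has at least $2^{0.816w^2}$ members, while the first has at most $2^{0.658w^2}$. We also confirm a conjecture of Inkmann and Thomas on $Y\Delta$-exchanges.
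\end{abstract}

\maketitle

\section{Introduction}

A \emph{plane graph} is a graph drawn in the sphere; loops and parallel edges are allowed. Let $G$ be a connected plane graph with at least one edge. Its \emph{radial graph} $Q$ has a vertex for each vertex and each face of $G$, and an edge joining $v$ to $f$ for each corner of the face $f$ at the vertex $v$. The geometric dual $M$ of $Q$ is the \emph{medial graph} of $G$. It is $4$-regular, its vertices correspond to the edges of $G$, and we identify its faces with the vertices of $Q$. Every connected $4$-regular plane graph is the medial graph of a plane graph, unique up to duality.

A \emph{simple arrangement of $w$ pseudolines} consists of $w$ homotopically non-trivial simple closed curves in the projective plane such that every two meet exactly once and no three have a common point. Its preimage in the sphere is a $4$-regular plane graph with $w(w-1)$ vertices, called an arrangement of great-pseudocircles in~\cite{FS}. We say that $G$ is \emph{$w$-antipodal} if its medial graph arises in this way.

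A \emph{branch-decomposition} of a graph $G$ is a tree whose leaves are the edges of $G$ and whose other vertices have degree three. Each edge of the tree divides $E(G)$ into two sets, and its \emph{order} is the number of vertices of $G$ incident with both sets. The \emph{branch-width} of $G$ is the least $w$ such that some branch-decomposition has all orders at most $w$; it is zero if $|E(G)|\le1$. A graph is \emph{minor-minimal of branch-width $w$} if it has branch-width $w$ and all its proper minors have smaller branch-width. For each $w$ there are finitely many such graphs~\cite{RS}, and they are known for $w\le4$~\cite{BT}. Inkmann and Thomas~\cite{IT} proved the following.

\begin{thm}\label{thm:IT}
For every even $w\ge2$, every $w$-antipodal graph is minor-minimal of branch-width $w$.
\end{thm}

They state this for the planar double covers of minor-minimal $k$-representative graphs in the projective plane. By a theorem of Lins~\cite{Lins} those are precisely the $2k$-antipodal graphs; see~\cite[Section~3]{IT}. They also found eight other minor-minimal planar graphs of branch-width $6$ by computer, and described without proof one example for each odd $w\ge5$. We know of no later construction.

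Let us call a connected plane graph \emph{$w$-polar} if its radial graph has two vertices $N,S$ at distance $w$ such that every vertex lies on a shortest path from $N$ to $S$. Our first result extends Theorem~\ref{thm:IT} to all $w$ and supplies a converse.

\begin{thm}\label{thm:main}
Let $w\ge3$ be an integer.
\begin{itemize}
\item[(i)] Every $w$-antipodal graph is $w$-polar and minor-minimal of branch-width $w$.
\item[(ii)] Every $w$-polar graph $G$ has branch-width at most $w$. If its branch-width is $w$, then $|E(G)|\ge w(w-1)$, with equality if and only if $G$ is $w$-antipodal.
\end{itemize}
\end{thm}

The proof rests on a description of all $w$-polar graphs that are minor-minimal of branch-width $w$ (Theorem~\ref{thm:words}). That description also yields a new and much larger family. Let $B_r$ be the number of simple arrangements of $r$ pseudolines in the Euclidean plane with a marked unbounded cell.

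\begin{thm}\label{thm:second}
For every integer $w\ge5$ there are at least $B_{w-3}^3/(9w^2)$ pairwise non-isomorphic minor-minimal planar graphs of branch-width $w$ with exactly $w(w-1)+\binom{w-3}{2}$ edges.
\end{thm}

These graphs are explicit, and they have too many edges to be $w$-antipodal. For large $r$ we have $2^{0.2721r^2}\le B_r\le2^{0.6571r^2}$, by Cort\'es K\"uhnast, Dallant, Felsner and Scheucher~\cite{CDFS} and by Felsner and Valtr~\cite{FV}. So for large $w$ Theorem~\ref{thm:second} gives at least $2^{0.816w^2}$ graphs, whereas there are at most $2B_w\le2^{0.658w^2}$ $w$-antipodal graphs. Thus Theorem~\ref{thm:IT} accounts for only a $2^{-\Omega(w^2)}$ fraction of the minor-minimal planar graphs of branch-width $w$.

Inkmann and Thomas~\cite[Section~4]{IT} suspected that a single $Y\Delta$-exchange lowers the branch-width of each of their graphs by exactly one. We confirm this, and determine when any sequence of exchanges preserves the branch-width. An \emph{arrangement of pseudocircles} is a family of simple closed curves in the sphere, any two of which are disjoint or meet in exactly two points, where they cross.

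\begin{thm}\label{thm:circles}
Let $w\ge3$ be an integer, and let $G$ be a connected plane graph whose medial graph is an arrangement of $w$ pseudocircles.
\begin{itemize}
\item[(i)] The branch-width of $G$ is at most $w$, with equality if and only if $G$ is $w$-antipodal.
\item[(ii)] If $G$ is $w$-antipodal and $w\ge4$, then every graph obtained from $G$ by one $Y\Delta$-exchange has branch-width $w-1$.
\end{itemize}
\end{thm}

An exchange at a vertex of degree three or at a triangular face moves one pseudocircle across the crossing of two others. Hence (i) applies to every graph obtained from a $w$-antipodal graph by such exchanges.

In Section~\ref{sec:words} we encode polar graphs by words. Sections~\ref{sec:lower} and~\ref{sec:upper} bound their branch-width from below and from above. Theorems~\ref{thm:main}, \ref{thm:circles} and~\ref{thm:second} are proved in Sections~\ref{sec:edges}, \ref{sec:circles} and~\ref{sec:second}, respectively.

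\section{Polar graphs and words}\label{sec:words}

From now on $w\ge3$ is an integer, $n=\binom w2$, and $d$ denotes distance in the radial graph $Q$. A \emph{letter} is an element of $\{1,\dots,w-1\}$. A \emph{word} is a sequence $\omega=j_1j_2\cdots j_m$ of letters in which every letter appears.

Given a word $\omega$, draw $w$ horizontal strands around a vertical cylinder, in positions $1,\dots,w$ from the bottom. Going once around, let the strands in positions $j_t$ and $j_t+1$ cross, for $t=1,\dots,m$ in order. Closing the cylinder with two disks gives a connected $4$-regular plane graph $M(\omega)$ with $m$ vertices.

For $0\le t\le m$ and $0\le j\le w$ let $[t,j]$ be the face that has $j$ strands below it just after the first $t$ crossings. Its \emph{level} is $j$. The coincidences among these faces are generated by
\[
[0,j]=[m,j]\qquad\text{and}\qquad [t-1,j]=[t,j]\ \text{ for } j\ne j_t.
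\]
We write $N=[t,0]$ and $S=[t,w]$. The path $[t,0],[t,1],\dots,[t,w]$ of $Q$ is \emph{column $t$}, and every edge of $Q$ lies in a column. Hence a graph with medial graph $M(\omega)$ is $w$-polar.

A \emph{commutation} interchanges two consecutive terms that differ by at least two. Sequences related by commutations are \emph{equivalent}, written $\equiv$. Neither commutations nor cyclic rotations of $\omega$ change $M(\omega)$. The next lemma is the usual sweep of a bipolar orientation; compare~\cite{FOR}.

\begin{lemma}\label{lem:sweep}
The medial graph of every $w$-polar graph is $M(\omega)$ for some word $\omega$.
\end{lemma}

\begin{proof}
Call $d(N,x)$ the level of $x$, and direct each edge of the bipartite graph $Q$ towards its end of higher level. Then $N$ is the only source and $S$ the only sink. Call an angle of $Q$ \emph{mixed} if one of its edges enters its vertex and the other leaves it. Each vertex other than $N,S$ has at least two mixed angles, and each face has at least two angles that are not mixed. By Euler's formula these account for all $2|E(Q)|$ angles, so both bounds are exact. Thus the edges leaving a vertex are consecutive around it, and each face is bounded by two directed paths of length two, its left and right sides.

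Cut the sphere along a directed path from $N$ to $S$. This gives a disk with left boundary $P_0$ and right boundary $P'$. Let $P\ne P'$ be a directed path from $N$ to $S$ in the disk. Choose a subpath $R$ of $P$ with at least one edge that meets $P'$ exactly in its two ends. Each edge of $R$ is the lower or the upper edge of the left side of the face to its right. The first edge of $R$ is a lower edge, because the angle to its right at its tail is not mixed. Likewise the last edge is an upper edge. So at some vertex $v$ of $R$ a lower edge is followed by an upper edge. There is only one mixed angle at $v$ to the right of $P$, and so these two edges form the left side of one face. Replace them by its right side.

Starting from $P_0$ and repeating this step, we cross every face once and arrive at $P'$. The levels of the successive vertices $v$ form the required word.
\end{proof}

Walking through $N$ or through $S$ shows that faces $x,y$ of $M(\omega)$ of levels $i,j$ satisfy
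\begin{equation}\label{eq:diam}
d(x,y)\le\min\{i+j,\,2w-i-j\}\le w.
\end{equation}
We say that $x$ and $y$ are \emph{remote} if $d(x,y)=w$; in that case $i+j=w$. Two edges of $Q$ are \emph{remote} if they can be written as $xx'$ and $yy'$, where $x,y$ are remote and $x',y'$ are remote. A word is \emph{wide} if every edge of $Q$ is remote from some edge. For a wide word every face is remote from some face.

Distances can be computed by treating a word as a primitive sorting network (see~\cite{Knuth}). A \emph{list} is an ordering of $1,\dots,w$. The letter $j$ acts on a list by putting the entries in positions $j$ and $j+1$ in decreasing order. To \emph{read} a sequence of letters is to let its terms act in turn on the increasing list. A term is \emph{active} if it changes the list. Each active term adds one inversion, so there are at most $n$ of them, with equality exactly when the final list is decreasing. Commutations do not affect which terms are active.

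A list is \emph{split at $j$} if its first $j$ entries are its $j$ largest. It then remains split at $j$ under all further letters, and all later terms equal to $j$ are inactive. A list that is split at every $j$ is decreasing.

Let $c_k(\pi,j)$ be the number of entries not exceeding $k$ among the first $j$ entries of a list $\pi$. The letter $j$ leaves $c_k(\pi,i)$ unchanged for $i\ne j$, and replaces $c_k(\pi,j)$ by
\begin{equation}\label{eq:rule}
\max\{c_k(\pi,j-1),\,c_k(\pi,j+1)-1\}.
\end{equation}
For a word $j_1\cdots j_m$, let $\pi_t$ be the result of reading $j_1\cdots j_t$, and let $\pi'_t$ be the result of reading $j_mj_{m-1}\cdots j_{t+1}$.

\begin{lemma}\label{lem:dist}
For $0\le t\le m$ and $0\le j,k\le w$ we have
\[
d([0,k],[t,j])=k+j-2\max\{c_k(\pi_t,j),\,c_k(\pi'_t,j)\}.
\]
In particular, $[0,w-j]$ and $[t,j]$ are remote if and only if both $\pi_t$ and $\pi'_t$ are split at $j$.
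\end{lemma}

\begin{proof}
Put $\varphi(t,j)=k+j-2c_k(\pi_t,j)$, and define $\varphi'$ in the same way from $\pi'_t$. Then $\varphi(0,j)=|j-k|$. We have $\varphi(t,j)=\varphi(t-1,j)$ for $j\ne j_t$, while for $j=j_t$ the rule~\eqref{eq:rule} gives
\[
\varphi(t,j)=1+\min\{\varphi(t,j-1),\varphi(t,j+1)\}.
\]
By induction on $t$ the distance is at most $\varphi(t,j)$. By symmetry it is at most $\varphi'(t,j)$.

Now let $\theta=\min\{\varphi,\varphi'\}$. Since $c_k(\pi,j)\le\min\{j,k\}$ for every list $\pi$, we have $\theta(0,j)=\theta(m,j)=|j-k|$. Hence $\theta(t,j)$ depends only on the face $[t,j]$. It vanishes at $[0,k]$ and changes by at most one along each edge of $Q$, so the distance is at least $\theta(t,j)$.
\end{proof}

A \emph{reversal} is a sequence of $n$ letters, all active. Equivalently, it expresses the order-reversing permutation as a product of $n$ adjacent transpositions. A reversal written backwards is again a reversal. A reversal turns \emph{every} list into the decreasing one, because the rule~\eqref{eq:rule} is monotone and the increasing list maximizes all the numbers $c_k(\pi,j)$. Write $\bar j=w-j$, and let $\bar u$ be obtained by applying this to every term of $u$. Conjugation by the order-reversing permutation exchanges the transpositions $j$ and $\bar j$. Therefore
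\begin{equation}\label{eq:shift}
\text{if $j\,u$ is a reversal, then so is $u\,\bar j$.}
\end{equation}

By a theorem of Goodman~\cite{Goodman}, every simple arrangement of $w$ pseudolines is isomorphic to the wiring diagram of a reversal $u$; the number of equivalence classes of reversals is $B_w$. The preimage of this diagram in the sphere is $M(u\bar u)$. Thus a graph is $w$-antipodal if and only if its medial graph is $M(u\bar u)$ for some reversal $u$.

\begin{lemma}\label{lem:uu}
If $u$ is a reversal, then $u\bar u$ is wide.
\end{lemma}

\begin{proof}
Both $\pi_n$ and $\pi'_n$ are decreasing. By Lemma~\ref{lem:dist} every edge of column $0$ is remote from an edge of column $n$. By~\eqref{eq:shift} every rotation of $u\bar u$ has the same form, so this covers all columns.
\end{proof}

\section{Lower bound}\label{sec:lower}

We use two theorems of Seymour and Thomas. A \emph{carving} of a graph $M$ is a tree whose leaves are the vertices of $M$ and whose other vertices have degree three. Each edge of the tree defines an edge-cut of $M$. The \emph{carving-width} of $M$ is the least $k$ such that in some carving all these cuts have size at most $k$. The first theorem is~\cite[Theorem~7.2]{ST}.

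\begin{thm}\label{thm:cw}
The medial graph of a connected plane graph $G$ with at least two edges has carving-width equal to twice the branch-width of $G$.
\end{thm}

Let $M$ be a connected plane graph. An \emph{antipodality of range at least $k$} assigns a non-null subgraph $\alpha(e)$ of $M$ to each edge $e$, and a non-empty set $\alpha(x)\subseteq V(M)$ to each face $x$, so that:
\begin{itemize}
\item[(A1)] $\alpha(e)$ contains no end of $e$;
\item[(A2)] if $x$ is incident with $e$, then $\alpha(x)$ is contained in $V(\alpha(e))$ and meets every component of $\alpha(e)$;
\item[(A3)] if $e'\in E(\alpha(e))$, then no closed walk of length less than $k$ in the dual of $M$ uses the duals of both $e$ and $e'$.
\end{itemize}
The second theorem is one direction of~\cite[Theorem~4.1]{ST}.

\begin{thm}\label{thm:rat}
If a connected plane graph with at least two vertices has an antipodality of range at least $k$, then its carving-width is at least $k$.
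\end{thm}

The following construction is modeled on the one in~\cite[Section~2]{IT}. There each face is assigned the other lift of its projection; here it is assigned all faces remote from it.

\begin{lemma}\label{lem:lower}
Let $\omega$ be a wide word, and let $G$ have medial graph $M(\omega)$. Then $G$ has branch-width at least $w$.
\end{lemma}

\begin{proof}
For a face $x$ of $M(\omega)$ let $C(x)$ be the union of the boundaries of the faces remote from $x$. It is non-null, and we claim that it is connected. By rotating $\omega$ we may assume that $x=[0,w-j]$. By Lemma~\ref{lem:dist} the integers $t$ for which $[t,j]$ is remote from $x$ form an interval. The faces $[t-1,j]$ and $[t,j]$ are equal or share a vertex, and the claim follows.

Let $\alpha(x)=V(C(x))$. For an edge $e$ incident with faces $x$ and $x'$ let $\alpha(e)=C(x)\cup C(x')$. Two faces with a common vertex are at distance at most $2<w$, which gives (A1). Since $\omega$ is wide, $C(x)$ and $C(x')$ share an edge. So $\alpha(e)$ is connected, which gives (A2). A closed walk as in (A3) passes through two remote faces, and hence has length at least $2w$. Thus $\alpha$ is an antipodality of range at least $2w$, and the lemma follows from Theorems~\ref{thm:rat} and~\ref{thm:cw}.
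\end{proof}

\section{Upper bound}\label{sec:upper}

Tamaki~\cite{Tamaki} bounded the branch-width of a plane graph using breadth-first search trees in the radial graph. We need a version in which the search starts from an edge.

\begin{lemma}\label{lem:upper}
Let $G$ be a connected plane graph with at least two edges, and let $Q$ be its radial graph. Each of the following implies that $G$ has branch-width at most $w-1$.
\begin{itemize}
\item[(a)] For some edge $xx'$ of $Q$, the function $\delta(z)=\min\{d(x,z),d(x',z)\}$ is at most $w-1$, and it equals $w-1$ at no two adjacent vertices.
\item[(b)] Some vertex $x$ of $Q$ is at distance at most $w-1$ from all vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Since $Q$ is bipartite, (b) implies (a) for any edge at $x$. So assume (a). Choose a spanning tree $T$ of $Q$ that contains $xx'$ and joins each vertex $z$ to $x$ or $x'$ by a path of length $\delta(z)$. Distances in $T$ satisfy $d_T(y,z)\le\delta(y)+\delta(z)+1$.

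If $y,z$ are adjacent in $Q$, then $\delta(y)+\delta(z)\le2w-3$ and $d_T(y,z)$ is odd. Hence $d_T(y,z)\le2w-3$. The edges of the medial graph $M$ whose duals are not in $T$ form a spanning tree $T^*$ of $M$. Its fundamental cuts are dual to the fundamental cycles of $T$, and so have size at most $2w-2$.

Let $v\in V(M)$, and let $p,q,r,s$ be the corners of the corresponding face of $Q$, in order. By (a) we may assume that $\delta(q),\delta(s)\le w-2$. As $d_T(q,s)$ is even, it is at most $2w-4$. Let $e_1,e_2,e_3,e_4$ be the edges at $v$ dual to $pq,qr,rs,sp$. If $e_i\in E(T^*)$, let $X_i$ be the vertex set of the component of $T^*\backslash e_i$ not containing $v$; otherwise let $X_i=\emptyset$. The cut defined by $X_2\cup X_3$ is the sum modulo two of the cuts defined by $X_2$ and $X_3$. It is therefore dual to the sum of $qr$, $rs$ and the path of $T$ from $q$ to $s$, and has size at most $2w-2$. The same holds for $X_4\cup X_1$.

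Now replace each vertex $v$ of $T^*$ by a path on three vertices. Attach those of $e_2,e_3$ that lie in $T^*$ to one end, those of $e_4,e_1$ to the other end, and a leaf labeled $v$ to the middle vertex. Repeatedly delete unlabeled leaves, and then suppress vertices of degree two. In the resulting carving every cut is one of those bounded above, or is the cut around one vertex, of size at most $4\le2w-2$. The lemma follows from Theorem~\ref{thm:cw}.
\end{proof}

\begin{thm}\label{thm:words}
Let $\omega$ be a word, and let $G$ have medial graph $M(\omega)$. Then $G$ has branch-width at most $w$, with equality if and only if $\omega$ is wide. Moreover, $G$ is minor-minimal of branch-width $w$ if and only if $\omega$ is wide and no word obtained from it by deleting one term is wide.
\end{thm}

\begin{proof}
By~\eqref{eq:diam} and Lemma~\ref{lem:upper}(b), applied to $w+1$, the branch-width is at most $w$. If $\omega$ is wide, then equality holds by Lemma~\ref{lem:lower}.

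Suppose that an edge $xx'$ of $Q$ is remote from no edge, and define $\delta$ as in Lemma~\ref{lem:upper}(a). For every $z$ the numbers $d(x,z)$ and $d(x',z)$ differ by one and are at most $w$, so $\delta(z)\le w-1$. If $\delta(y)=\delta(y')=w-1$ for an edge $yy'$, then by parity one of $y,y'$ is remote from $x$ and the other from $x'$, a contradiction. Hence the branch-width is at most $w-1$.

For the last assertion let $\omega$ be wide. Each letter $j$ appears at least twice. Indeed, otherwise the only face of level $j$ lies in every column, and so is remote from no face. Hence the four faces at each vertex of $M(\omega)$ are distinct, and $G$ has no loops or cut edges.

Let $e\in E(G)$ correspond to a term $j$ of $\omega$. The two minors $G\backslash e$ and $G/e$ are connected, and their radial graphs arise by identifying opposite corners of the face of $Q$ corresponding to $e$. One identification merges vertices of levels $j-1$ and $j+1$. Afterwards $d(N,S)\le w-2$, and all vertices are within distance $w-1$ of $N$. So that minor has branch-width at most $w-1$ by Lemma~\ref{lem:upper}(b). The other identification merges two vertices of level $j$, which amounts to deleting the term from $\omega$. That minor has branch-width $w$ exactly when the shorter word is wide. Every proper minor of $G$ is a minor of some $G\backslash e$ or $G/e$, and the assertion follows.
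\end{proof}

\section{The number of edges}\label{sec:edges}

We now determine the shortest wide words. Call a sequence of letters \emph{clean} if it has $n$ active terms, and no inactive term precedes an active term from which it differs by at most one. This property is preserved by commutations and by appending terms. The active terms of a clean sequence can be moved to the front by commutations.

\begin{lemma}\label{lem:count}
Every wide word $\omega$ has at least $2n$ terms. If it has exactly $2n$, then $\omega$ is clean, its inactive terms form a reversal, and every face of $M(\omega)$ is remote from exactly one face.
\end{lemma}

\begin{proof}
Let $\omega$ have $m$ terms, and call a term \emph{backward active} if it is active when $\omega$ is read from right to left. For each letter $j$ there is a $t$ such that $[t,j]$ is remote from $[0,w-j]$. For any such $t$ both $\pi_t$ and $\pi'_t$ are split at $j$, by Lemma~\ref{lem:dist}. Consequently:
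\begin{itemize}
\item[$(*)$] among the terms equal to $j$, the active ones are among the first $t$ terms of $\omega$, and the backward active ones are among the last $m-t$.
\end{itemize}
Moreover, $\pi_m$ and $\pi'_0$ are split at every $j$, and hence decreasing. So there are $n$ active and $n$ backward active terms, and by $(*)$ no term is both. Thus $m\ge2n$.

Let $m=2n$. Then the inactive terms are exactly the backward active ones, and so they form a reversal. For $1\le j\le w-2$, the edge of column $0$ between levels $w-j-1$ and $w-j$ is remote from an edge of some column $t$. Then $(*)$ holds with this one value of $t$ for both $j$ and $j+1$. It follows that $\omega$ is clean.

Finally, if two distinct faces $[t,j]$ and $[t',j]$ were remote from $[0,w-j]$, then by $(*)$ a term equal to $j$ between columns $t$ and $t'$ would be neither active nor backward active. So each face of column $0$ is remote from exactly one face, and by rotation the same holds for every face.
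\end{proof}

\begin{lemma}\label{lem:equal}
Every wide word with $2n$ terms is equivalent to $u\bar u$ for some reversal $u$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count} the word is equivalent to $uv$, where $u=j_1\cdots j_n$ and $v$ are reversals, and every rotation of $uv$ is clean. We show by induction on $r=0,1,\dots,n$ that
\[
vuv\equiv\bar j_1\cdots\bar j_r\,y_r
\]
for some sequence $y_r$. This is trivial for $r=0$; suppose that it holds for some $r<n$.

The sequence $j_{r+2}\cdots j_n\,vuv$ begins with a rotation of $uv$, and so is clean. Hence the equivalent sequence
\[
j_{r+2}\cdots j_n\,\bar j_1\cdots\bar j_r\,y_r
\]
is clean. By~\eqref{eq:shift}, its first $n-1$ terms followed by $\bar j_{r+1}$ form a reversal. So those $n-1$ terms are active, and they produce a list that only the letter $\bar j_{r+1}$ can change. The remaining active term is therefore the first occurrence of $\bar j_{r+1}$ in $y_r$. By cleanness it can be moved to the front of $y_r$ by commutations. This completes the induction.

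We obtain $vuv\equiv\bar u\,y_n$. The active terms on the left form $v$, and those on the right form $\bar u$. Hence $v\equiv\bar u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A $w$-antipodal graph has medial graph $M(u\bar u)$ for a reversal $u$, and so is $w$-polar. The word $u\bar u$ is wide by Lemma~\ref{lem:uu}, and no shorter word is wide by Lemma~\ref{lem:count}. Thus (i) follows from Theorem~\ref{thm:words}.

Let $G$ be $w$-polar. By Lemma~\ref{lem:sweep} its medial graph is $M(\omega)$ for a word $\omega$ with $|E(G)|$ terms. By Theorem~\ref{thm:words} the branch-width is at most $w$, and if it equals $w$, then $\omega$ is wide. In that case $|E(G)|\ge2n=w(w-1)$ by Lemma~\ref{lem:count}. If equality holds, then $G$ is $w$-antipodal by Lemma~\ref{lem:equal}; the converse is clear.
\end{proof}

\section{Pseudocircles and $Y\Delta$-exchanges}\label{sec:circles}

We need the extension theorem of Snoeyink and Hershberger~\cite{SH}, in the following form.

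\begin{thm}\label{thm:SH}
For every arrangement of pseudocircles and every three points lying on none of its curves, there is a closed curve through the three points that meets each curve of the arrangement at most twice.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:circles}]
Let $M$ and $Q$ be the medial and radial graphs of $G$. The curve in Theorem~\ref{thm:SH} can be perturbed to avoid the vertices of $M$. Hence all $x,y,z\in V(Q)$ satisfy
\begin{equation}\label{eq:three}
d(x,y)+d(y,z)+d(z,x)\le2w.
\end{equation}
In particular, all distances are at most $w$. So $G$ has branch-width at most $w$ by Lemma~\ref{lem:upper}(b), applied to $w+1$.

Suppose that the branch-width is $w$. By Lemma~\ref{lem:upper}(b) there are vertices $N,S$ of $Q$ at distance $w$. By~\eqref{eq:three} every vertex lies on a shortest path between them, so $G$ is $w$-polar. Since $w$ pseudocircles have at most $w(w-1)$ crossings, $G$ is $w$-antipodal by Theorem~\ref{thm:main}(ii). Together with Theorem~\ref{thm:main}(i) this proves (i).

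For (ii), let $G_1$ be obtained from $G$ by a $Y\Delta$-exchange at a vertex $v$ with neighbors $v_1,v_2,v_3$. Its radial graph $Q_1$ is obtained from $Q\backslash v$ by adding a vertex adjacent to $v_1,v_2,v_3$. Let $x$ be remote from $v$ in $Q$. By Lemma~\ref{lem:count} every vertex of $Q$ other than $v$ is within distance $w-1$ of $x$, and a shortest path from $x$ to it avoids $v$. By parity $d(x,v_1)\le w-2$. Hence all vertices of $Q_1$ are within distance $w-1$ of $x$, and $G_1$ has branch-width at most $w-1$ by Lemma~\ref{lem:upper}(b).

The medial graph $M_1$ of $G_1$ is obtained from $M$ by rerouting a single pseudocircle. The other $w-1$ pseudocircles form a subdivision of the medial graph of a $(w-1)$-antipodal graph. That medial graph has carving-width $2(w-1)$ by Theorems~\ref{thm:main} and~\ref{thm:cw}. Taking subgraphs and suppressing vertices of degree two do not increase carving-width. So $M_1$ has carving-width at least $2(w-1)$, and $G_1$ has branch-width at least $w-1$.
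\end{proof}

\section{Minor-minimal graphs with more edges}\label{sec:second}

Let $w\ge5$. For $i=1,2,3$ let $v_i$ be any sequence of $\binom{w-3}2$ letters from $\{3,\dots,w-2\}$ that reverses the entries in positions $3,\dots,w-1$. Up to equivalence there are $B_{w-3}$ choices for each $v_i$. Put
\begin{align*}
u_i&=(w-2,w-3,\dots,1)\ v_i\ (2,3,\dots,w-2),\\
\omega&=u_1\ (w-1)\ u_2\ (w-1)\ u_3\ (w-1).
\end{align*}
The first run of $u_i$ carries the entry $w-1$ to position $1$. Then $v_i$ reverses the entries $2,\dots,w-2$, and the last run carries the entry $1$ to position $w-1$. So $u_i$ is a reversal of the first $w-1$ positions, and the number of terms of $\omega$ is
\[
m=3\binom{w-1}2+3=w(w-1)+\binom{w-3}2.
\]
For instance, when $w=5$ the word $\omega$ is $3\,2\,1\,3\,2\,3\,4$ repeated three times.

We name the faces of $M(\omega)$ as follows. Consider the columns from the one just before $v_i$ to the one just after $v_i$, and let $I_i$ be the set of their faces of levels $2,\dots,w-1$. All these columns have the same face $o_i$ of level $2$ and the same face $f_i$ of level $w-1$. For $1\le j\le w-2$, let $a_i(j)$ be the face of level $j$ in the columns between the two blocks other than $u_i$.

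For $h\ne i$ and $2\le l\le w-1$, say that a column has \emph{type $(h,i,l)$} if its faces of levels $1,\dots,l-1$ are $a_h(1),\dots,a_h(l-1)$ and its faces of levels $l,\dots,w-1$ belong to $I_i$. Passing through $u_2$, we meet columns of types
\[
(3,2,w-1),\dots,(3,2,2),\ (1,2,2),\dots,(1,2,w-1),
\]
where the type $(1,2,2)$ persists throughout $v_2$. The other two blocks are similar. Thus every column has a type, and every type occurs.

\begin{lemma}\label{lem:remote}
A face $x\in I_i$ of level $k$ is remote from $a_i(w-k)$ and from no other face.
\end{lemma}

\begin{proof}
We may assume that $i=1$. Rotate $\omega$ so that column $0$ contains $x$ and is one of the columns that define $I_1$. Let column $t$ be the one just after $u_2$, so that $[t,w-k]=a_1(w-k)$.

Reading forwards, the rest of $v_1$ leaves the entries $1$ and $2$ in place. The letters $2,3,\dots,w-1$ then carry the entry $2$ to position $w$, and $u_2$ puts the other entries in decreasing order. So $\pi_t=(w,w-1,\dots,3,1,2)$, which is split at $w-k\le w-2$. Reading backwards, the beginning of $v_1$ leaves the entry $1$ in place. The letters $1,2,\dots,w-1$ carry it to position $w$, and $u_3$ written backwards puts the other entries in decreasing order. So $\pi'_t$ is decreasing. By Lemma~\ref{lem:dist}, $x$ and $a_1(w-k)$ are remote.

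Let $y$ be any other face of level $j=w-k$. If $y\in I_1$, or if $y=a_h(j)$ with $h\ne1$, then each of $x,y$ shares a column with $f_1$. Hence
\[
d(x,y)\le(w-1-k)+(w-1-j)=w-2.
\]
Otherwise $y\in I_h$ with $h\ne1$. Then $x$ shares a column with $o_1$, and $y$ shares a column with $o_h$. Both $o_1$ and $o_h$ are adjacent to $a_g(1)$, where $g$ is the third index. Hence $d(x,y)\le(k-2)+2+(j-2)=w-2$.
\end{proof}

\begin{lemma}\label{lem:second}
The word $\omega$ is wide, and no word obtained from it by deleting one term is wide.
\end{lemma}

\begin{proof}
Take a column of type $(h,i,l)$ and a column of type $(i,h,w+1-l)$. By Lemma~\ref{lem:remote}, the face of level $j$ in the first is remote from the face of level $w-j$ in the second for $1\le j\le w-1$. The same is clear for $j=0$ and $j=w$. So $\omega$ is wide.

Deleting a term identifies two faces of equal level and increases no distance. We show that afterwards some face is remote from no face.

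Deleting a term $w-1$ identifies $f_i$ and $f_h$ for some $i\ne h$. The face $a_i(1)$ shares a column with $f_g$ for both indices $g\ne i$. So it is now at distance $w-2$ from every face of level $w-1$, as required.

By symmetry it remains to delete a term of $u_2$. Rotate the new word so that column $0$ is just before the shortened block, and let column $t$ be just after it. The block now has fewer than $\binom{w-1}2$ terms, so the first $w-1$ entries of $\pi_t$, which are $1,\dots,w-1$ in some order, are not decreasing. Hence $c_k(\pi_t,w-1-k)\ge1$ for some $k\in\{1,\dots,w-2\}$. By Lemma~\ref{lem:dist} the new distances satisfy
\[
d(a_3(k),a_1(w-1-k))\le w-3.
\]
A column of type $(3,1,k+1)$ contains a face $x\in I_1$ of level $k+1$ adjacent to $a_3(k)$. By Lemma~\ref{lem:remote}, the only face remote from $x$ before the deletion was $a_1(w-1-k)$. That face is now within distance $w-2$ of $x$, so $x$ is remote from no face.
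\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
For each of the $B_{w-3}^3$ triples of equivalence classes of $v_1,v_2,v_3$, choose a graph $G$ with medial graph $M(\omega)$. It has $m$ edges, and it is minor-minimal of branch-width $w$ by Lemma~\ref{lem:second} and Theorem~\ref{thm:words}.

It remains to bound the number of triples that give isomorphic graphs. A $0$-, $1$- or $2$-sum of two graphs has branch-width at most the maximum of $2$ and their branch-widths. Hence $G$, being minor-minimal, is simple and $3$-connected. By Whitney's theorem the abstract graph $G$ determines $M(\omega)$ up to a homeomorphism of the sphere.

Suppose that we are also given the face $N$, its neighbor $a_1(1)$, and the direction around the cylinder. These determine the levels and the faces $a_2(1)$ and $a_3(1)$. The face $o_i$ is the unique common neighbor of level $2$ of the two faces $a_h(1)$ with $h\ne i$. The set $I_i$ consists of the faces other than $S$ that can be reached from $o_i$ by paths of increasing level. The crossings of $v_i$ are those whose four faces all belong to $I_i$. So we recover the diagram of $v_i$, and hence its equivalence class. There are at most $(m+2)\cdot3\cdot2\le9w^2$ choices of the additional data, and the theorem follows.
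\end{proof}

We have not classified all minor-minimal planar graphs, and the bound in Theorem~\ref{thm:main}(ii) is proved only for $w$-polar graphs. Does every planar graph of branch-width $w$ have at least $w(w-1)$ edges? If so, then planar graphs on $p$ vertices would have branch-width at most $\sqrt{3p}+1$, improving the bound $\sqrt{4.5p}$ of Fomin and Thilikos~\cite{FT}. In the other direction, we do not know whether a minor-minimal planar graph of branch-width $w$ can have more edges than the graphs of Theorem~\ref{thm:second}.

\end{document}
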